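\documentclass[twocolumn,showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Causal Currents, Noncommutative Coordinates and the Minimal Size of Spinning Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the position operator of a particle of mass $m$ and arbitrary spin
$s$ from a positive, conserved and covariant probability current, with no wave
equation and no adiabatic approximation. Such currents, known for spins $0$
and $1/2$, are constructed for every spin. Their first moments form a family
of noncommutative position operators labelled by a gyromagnetic ratio $g$. The
Berry connection of B\'erard and Mohrbach is the case $g=2$. Positivity forces
the mean square radius to be at least $s+\frac12-\frac1{2s}$ in units of
$(\hbar/mc)^2$. For $s\ge1$ an explicit current with $g=1/s$ reaches
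$s+\frac12$ and is the unique smallest current of Dirac type, whereas $g=2$
requires a radius of order $s\hbar/mc$. We also prove that a particle can be
concentrated in an arbitrarily small region only if $s=1/2$ and $g=2$.
\end{abstract}

\maketitle

\section{Introduction}

Noncommuting coordinates have accompanied the relativistic theory of spin
since the work of Pryce \cite{PRYCE}, M{\o}ller \cite{MOLLER} and Fleming
\cite{FLEMING}. B\'erard and Mohrbach \cite{BM} traced them to the non Abelian
Berry connection of the Dirac equation. Using the Bargmann-Wigner equations
and neglecting interband transitions, they obtained for every spin the
position operator advocated by Bacry \cite{BACRY}, and concluded from its
algebra that spinning particles are not localizable. The resulting dynamics
has since been developed for electrons \cite{ELECTRON} and for light
\cite{LIGHT}, and the algebra has been compared with that of the covariant
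centroid \cite{TEDESCO}.

A commutator alone does not tell how well a particle can be localized. This
requires a probability density, and the density propagates causally in every
frame when it is the time component of a conserved four-vector. The Dirac
current has this property. Gerlach, Gromes and Petzold \cite{GGP} found such
\emph{causal currents} for spin $0$, and Castrigiano \cite{CASTRIGIANO}
identified the extremal one. They are the basis of the recent theory of causal
localization of the scalar boson \cite{CDM1} and of the electron \cite{CDM2}.
For higher spin, localizations with a causal time evolution are known
\cite{LEISEIFER}, as well as fully causal ones with a continuous mass spectrum
\cite{ACHRONAL}, but we know of no causal current for a definite mass and
$s\ge1$. Concerning localizability, Dirac wave packets of positive energy can
in fact be arbitrarily narrow \cite{BRACKEN,TUMULKA}. Whether the scalar boson
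can be concentrated in small regions is stated as unknown in \cite{CDM2}.

In this paper we treat all spins. We first find every position operator that
can arise from a causal current. We then bound the size of the particle from
below, and construct currents which realize each of these operators and come
within $1/2s$ of the bound on the minimal squared size. Finally we show that
spin $1/2$ is the only one for which arbitrarily narrow states can exist. We
begin by recalling the notion of a causal current, in a form suited to any
spin.

\section{Causal currents in momentum space}

We set $\hbar=c=m=1$ and $E=E_p=\sqrt{1+p^2}$. Let $\mathbf S$ be the spin
matrices on $V=\mathbb C^{2s+1}$ and $D$ the corresponding representation of
$SU(2)$. The pure boost and the Wigner rotation are
\[
L(\mathbf p)=\frac{E+1+\bm\sigma\cdot\mathbf p}{\sqrt{2(E+1)}},\quad
W(\Lambda,\mathbf p)=L(\Lambda\mathbf p)^{-1}\Lambda L(\mathbf p).
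\]
States are smooth $V$-valued functions $\psi(\mathbf p)$ of compact support
with $\int|\psi|^2d^3p=1$. The Newton-Wigner operator is
$i\partial_{\mathbf p}$, and the operator of \cite{BM} reads
\begin{equation}
\mathbf r=i\partial_{\mathbf p}+\frac{\mathbf p\wedge\mathbf S}{E(E+1)} .
\label{rBM}
\end{equation}

Consider a translation covariant current
\begin{multline}
j^\mu(t,\mathbf x)=\int\frac{d^3p'\,d^3p}{(2\pi)^3\sqrt{E'E}}\;
e^{i(\mathbf p-\mathbf p')\cdot\mathbf x-i(E-E')t}\\
\times\psi(\mathbf p')^\dagger\,\Gamma^\mu(\mathbf p',\mathbf p)\,\psi(\mathbf p),
\end{multline}
whose matrix kernel $\Gamma^\mu=(\Gamma^0,\bm\Gamma)$ is twice continuously
differentiable. We call it \emph{causal} when the following conditions hold.

(a) Covariance. With $D_p=D(W(\Lambda,\mathbf p))$,
\[
\Gamma^\mu(\Lambda\mathbf p',\Lambda\mathbf p)=
\Lambda^\mu{}_\nu\,D_{p'}\,\Gamma^\nu(\mathbf p',\mathbf p)\,D_p^\dagger .
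\]

(b) Parity. Under $(\mathbf p',\mathbf p)\to(-\mathbf p',-\mathbf p)$,
$\Gamma^0$ is even and $\bm\Gamma$ is odd.

(c) Conservation. $(E-E')\Gamma^0=(\mathbf p-\mathbf p')\cdot\bm\Gamma$.

(d) Positivity and normalization. $j^0\ge0$ in every state, that is,
$\Gamma^0$ is a positive definite kernel, and $\Gamma^0(0,0)=1$.

These conditions give $\Gamma^\mu(\mathbf p,\mathbf p)=p^\mu$, so that
$\rho(\mathbf x)=j^0(0,\mathbf x)$ is a probability density. By (a) and (d),
the kernel $\Gamma^0+\mathbf v\cdot\bm\Gamma$ is positive definite for
$|\mathbf v|<1$, and by continuity for $|\mathbf v|=1$. Hence
$|\mathbf j|\le j^0$, and probability never flows faster than light.

Being positive definite, $\Gamma^0$ is a Gram kernel. There are maps
$\Phi(\mathbf p)$ from $V$ to a Hilbert space, spanned by their ranges, such
that
\begin{equation}
\Gamma^0=\Phi(\mathbf p')^\dagger\Phi(\mathbf p),\qquad
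\Gamma^i=\Phi(\mathbf p')^\dagger\alpha_i\Phi(\mathbf p).
\label{gram}
\end{equation}
The self-adjoint operators $\alpha_i$ exist and satisfy $\|\alpha_i\|\le1$
because $\Gamma^0\pm\Gamma^i$ are positive definite. They need not
anticommute. Rotations act unitarily on this space and transform $\bm\alpha$
as a vector. Since $\Gamma^0$ is of class $C^2$, $\Phi$ is of class $C^1$.

\section{The position operator}

Let $\partial'_i$ and $\partial_j$ act on the first and second arguments of a
kernel. On $\mathbb C^3\otimes V$ we introduce the Hermitian block matrix
\begin{equation}
X_{ij}=-i\varepsilon_{ijk}S_k .
\end{equation}
It is the scalar product of a spin $1$ with the spin $s$. Its eigenvalues are
therefore among $s$, $-1$ and $-s-1$, and
$\mathrm{tr}X^2=2s(s+1)(2s+1)$.

Condition (c), taken at $\mathbf p'=0$ and expanded to second order, shows
that the part of $\partial_j\Gamma^i(0,0)$ symmetric in $i,j$ is
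$\delta_{ij}/2$. The antisymmetric part is a multiple of $X_{ij}$ by the
Wigner-Eckart theorem. Thus
\begin{equation}
\partial_j\Gamma^i(0,0)=\tfrac12(1-gX)_{ij}.
\label{defg}
\end{equation}
The number $g$ is real, because $\Gamma^i(\mathbf p,\mathbf p)=p_i$ gives
$\partial_j\Gamma^i+(\partial_j\Gamma^i)^\dagger=\delta_{ij}$. It is the
gyromagnetic ratio of the current, since
$\bm\Gamma(\mathbf q/2,-\mathbf q/2)=\frac{ig}{2}\mathbf S\wedge\mathbf q$ to
first order. For $s=0$ it plays no role.

Put $\kappa=\Gamma^0/\sqrt{E'E}$, so that $\kappa(\mathbf p,\mathbf p)=1$. The
characteristic function of $\rho$ is
\begin{equation}
\hat\rho(\mathbf q)=\int\psi(\mathbf p+\mathbf q)^\dagger
\kappa(\mathbf p+\mathbf q,\mathbf p)\psi(\mathbf p)\,d^3p .
\label{char}
\end{equation}
It is of class $C^2$, so $\rho$ has a finite variance. Differentiating at
$\mathbf q=0$ and integrating by parts we get
\begin{align}
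\int\mathbf x\,\rho\,d^3x&=\langle\psi,\mathbf r\psi\rangle,\qquad
\mathbf r=i\partial_{\mathbf p}+\mathbf A,\\
\int x^2\rho\,d^3x&=\sum_j\|r_j\psi\|^2+\langle\psi,\gamma\psi\rangle,
\label{second}
\end{align}
where, on the diagonal $\mathbf p'=\mathbf p$,
\begin{equation}
A_j=i\partial_j\kappa,\qquad
\gamma=\sum_j\left(\partial'_j\partial_j\kappa-\partial'_j\kappa\,\partial_j\kappa\right).
\end{equation}
These are the Berry connection and the trace of the quantum metric of the
isometries $\Phi/\sqrt E$.

To compute them, take $\mathbf p$ along the third axis and set $v=p/E$,
$\Lambda=L(\mathbf p)$ and $\Gamma_v=\Gamma^0+v\Gamma^3$. Condition (a) gives
\begin{equation}
\kappa(\Lambda\mathbf k',\Lambda\mathbf k)=
w(\mathbf k')^\dagger\,\Gamma_v(\mathbf k',\mathbf k)\,w(\mathbf k),
\label{boost}
\end{equation}
with $w(\mathbf k)=(E_k+vk_3)^{-1/2}D(W(\Lambda,\mathbf k))^\dagger$. The
polar decomposition of $L(\mathbf p)(1+\bm\sigma\cdot\mathbf k/2)$ yields
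\[
w(\mathbf k)=1-\frac{vk_3}{2}
-i\,\frac{(\mathbf p\wedge\mathbf k)\cdot\mathbf S}{E+1}+O(k^2).
\]
The Jacobian of $\mathbf k\mapsto\Lambda\mathbf k$ at the origin is
$\mathrm{diag}(1,1,E)$, and $\partial_j\Gamma^0(0,0)=0$ by parity. Inserting
(\ref{defg}) in (\ref{boost}), we find that \emph{the position operator of any
causal current is}
\begin{equation}
\mathbf r=i\partial_{\mathbf p}+f\,\mathbf p\wedge\mathbf S,\qquad
f=\frac{g}{2E}-\frac1{E+1}.
\label{rg}
\end{equation}
The two terms of $f$ are the dipole of a moving magnetic moment and the effect
of the Wigner rotation, both familiar from the charge distribution of moving
nucleons \cite{LORCE}.

The coordinates satisfy $[r_i,r_j]=i\varepsilon_{ijk}\theta_k$ with
$\bm\theta=\nabla\wedge\mathbf A-i\mathbf A\wedge\mathbf A$. Let
$\mathbf S_\parallel$ and $\mathbf S_\perp$ be the parts of $\mathbf S$
parallel and orthogonal to $\mathbf p$. We have
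$\nabla\wedge\mathbf A=-2f\mathbf S-p(df/dp)\mathbf S_\perp$ and
$-i\mathbf A\wedge\mathbf A=f^2p^2\mathbf S_\parallel$, whence
\begin{equation}
\bm\theta=-\Big(g-1-\frac{g^2p^2}{4E^2}\Big)\mathbf S_\parallel
-\Big(\frac{g-2}{2E}+\frac{g}{2E^3}\Big)\mathbf S_\perp .
\label{theta}
\end{equation}
For $g=2$ we recover (\ref{rBM}) and the curvature of \cite{BM}. The first
coefficient in (\ref{theta}) cannot vanish identically, as this would require
both $g=1$ and $g=0$. So \emph{no causal current of a spinning particle has
commuting coordinates}. This contains the known fact that the Newton-Wigner
density of such a particle does not belong to a four-vector current
\cite{HOFFMANN}, and it excludes every other density with the same first
moment.

We turn to the second order and put
$G_{ij}=\partial'_i\partial_j\Gamma^0(0,0)=\partial'_i\partial_j\kappa(0,0)$.
Differentiating $\partial_j\kappa=-iA_j$ along the diagonal and
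antisymmetrizing gives $G_{ij}-G_{ji}=-(g-1)X_{ij}$. By rotation invariance,
\begin{equation}
G_{ij}=b_0\delta_{ij}+\tfrac12b_2\{S_i,S_j\}-\tfrac12(g-1)X_{ij},
\label{G}
\end{equation}
with real $b_0$ and $b_2$. For $s\le1/2$ we take $b_2=0$.

The factors $w$ of (\ref{boost}) cancel in
$\partial'_i\partial_j\kappa-\partial'_i\kappa\,\partial_j\kappa$, and
$\partial'_i\partial_j\Gamma^3(0,0)=0$ by parity. In the variables $\mathbf k$
this combination is therefore
\begin{equation}
N_{ij}(v)=G_{ij}-\frac{v^2}{4}(1-gX)_{i3}(1-gX)_{3j},
\label{N}
\end{equation}
and
\begin{equation}
\gamma(\mathbf p)=N_{11}(v)+N_{22}(v)+N_{33}(v)/E^2 .
\label{gamma}
\end{equation}
For $0\le v\le1$ the block matrix $N(v)$ is a Schur complement in the Gram
matrix of $\Phi(0)$ and $\partial_j\Phi(0)$ for the positive form
$1+v\alpha_3$. Hence $N(v)\ge N(1)\ge0$.

We measure the size of the particle by the usual mean square radius of its
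form factor in the Breit frame,
\begin{equation}
R^2=-\Delta_{\mathbf q}\Gamma^0(\mathbf q/2,-\mathbf q/2)\big|_{\mathbf q=0}
=\sum_jG_{jj}-\tfrac34 .
\label{R}
\end{equation}
The second equality follows from
$\sum_j(\partial'_j+\partial_j)^2\Gamma^0=\Delta E=3$ at the origin. By
rotation invariance $R^2$ is a number. In (\ref{second}), the term
$\gamma(0)=R^2+3/4$ is the spread of a slow particle around the point
$\mathbf r$.

\section{Minimal size of a spinning particle}

In band theory the quantum metric is bounded below by the Berry curvature
\cite{ROY}. We use an inequality of the same kind, strengthened by the
causality constraint $\|\alpha_i\|\le1$.

Let $s>0$. For a block matrix $B$ put
\[
\tau(B)=\frac{\mathrm{tr}[(s-X)B]}{2s+1}.
\]
This functional is positive because $X\le s$. If $\sum_jB_{jj}=b$ and
$B_{ij}-B_{ji}=b'X_{ij}$, then
\begin{equation}
\tau(B)=sb-s(s+1)b'.
\label{tau}
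\end{equation}
Define two maps on vectors $z=(z_1,z_2,z_3)$ of $\mathbb C^3\otimes V$ by
\[
Pz=\sum_j\partial_j\Phi(0)z_j,\qquad Qz=\sum_j\alpha_j\Phi(0)z_j .
\]
Then $P^\dagger P=G$ and $Q^\dagger P=(1-gX)/2$. With $\delta=gs-1$, formula
(\ref{tau}) gives
\begin{align*}
\tau(P^\dagger P)&=s\left(R^2+\tfrac34\right)+(s+1)(1-s+\delta),\\
\tau(Q^\dagger P)&=\tfrac12(5s+2)+(s+1)\delta .
\end{align*}
The matrix $(Q^\dagger Q)_{ij}=\Phi(0)^\dagger\alpha_i\alpha_j\Phi(0)$ is
rotation invariant, so (\ref{tau}) applies to it too. Here $b\le3$, and
$|b'|s\le\|[\alpha_1,\alpha_2]\|\le2$. Therefore
\[
\tau(Q^\dagger Q)\le5s+2 .
\]
We insert these three relations in the Cauchy-Schwarz inequality
$\tau(Q^\dagger P)^2\le\tau(P^\dagger P)\,\tau(Q^\dagger Q)$. The terms linear
in $\delta$ cancel, and we obtain that \emph{every causal current of spin
$s>0$ satisfies}
\begin{equation}
R^2\ \ge\ s+\frac12-\frac1{2s}+\frac{(s+1)^2}{s(5s+2)}\,(gs-1)^2 .
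\label{bound}
\end{equation}

For $s=1/2$ this reads $R\ge|g-2|/2$, with equality for the Dirac current.
Related uses of positivity for the nucleon can be found in \cite{NUCLEON}. For
$s\ge1$ the radius is at least $\hbar/mc$ whatever the value of $g$. It
diverges as $m\to0$, in keeping with the Weinberg-Witten theorem \cite{WW}.

\section{Dirac currents for any spin}

We now show that causal currents exist. The idea is to let a single Dirac
index carry the current and to place the rest of the spin in a \emph{unitary}
representation of the Lorentz group. Products of this kind were used in the
theory of infinite component fields \cite{ABERS}.

Let $\pi$ be a unitary representation of $SL(2,\mathbb C)$ on a separable
space $\mathcal F$. Its generators $\mathbf M$ and $\mathbf K$ of rotations
and boosts obey $[M_i,K_j]=i\varepsilon_{ijk}K_k$ and
$[K_i,K_j]=-i\varepsilon_{ijk}M_k$. We use the following classification
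\cite{NAIMARK}. The representation $\pi$ is a direct integral of irreducible
ones. Apart from the trivial one, these are labelled by $(l_0,\lambda)$, with
either $2l_0=0,1,2,\dots$ and $\lambda$ real, or $l_0=0$ and
$-1<\lambda^2<0$. They contain each spin $l=l_0,l_0+1,\dots$ once, the vectors
of definite spin are smooth, and
\begin{equation}
\mathbf K^2=l(l+1)+1+\lambda^2-l_0^2,\qquad
\mathbf M\cdot\mathbf K=l_0\lambda .
\label{casimir}
\end{equation}
Reversing the sign of $\mathbf K$ turns $(l_0,\lambda)$ into $(l_0,-\lambda)$.

Let $\mathcal D$ be the Dirac representation on $\mathbb C^4$, and let
$T:V\to\mathbb C^4\otimes\mathcal F$ be an isometry intertwining the
rotations. We say that a kernel is of \emph{Dirac type} if it has the form
(\ref{gram}) with the ordinary Dirac matrices $\alpha_i$ and
\begin{equation}
\Phi(\mathbf p)=(\mathcal D\otimes\pi)(L(\mathbf p))\,T .
\label{type}
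\end{equation}
In other words $j^\mu=\bar\Psi\gamma^\mu\Psi$, where $\Psi$ is a covariant
spinor with values in a Hilbert space. Conditions (a) and (d) then hold
automatically.

Differentiability of $\Phi$ places the range of $T$ in the domain of each
$K_j$, and $\partial_j\Phi(0)=(\alpha_j/2+iK_j)T$. Using
$\alpha_i\alpha_j=\delta_{ij}+i\varepsilon_{ijk}\Sigma_k$, formula (\ref{R})
and the antisymmetric part of (\ref{defg}) become
\begin{equation}
R^2=T^\dagger\mathbf K^2T,\qquad
g\,\mathbf S=T^\dagger(\bm\Sigma+\bm\alpha\wedge\mathbf K)T ,
\label{Rg}
\end{equation}
where $\mathbf K^2$ is understood as a quadratic form.

\subsection{The smallest current}

Let $s\ge1$. The range of $T$ involves only the spins $l=s\pm1/2$ of
$\mathcal F$. For $l\ge1/2$, formula (\ref{casimir}) gives
$\mathbf K^2\ge l+1$, with equality only when $l_0=l$ and $\lambda=0$. Hence
every current of Dirac type has
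\begin{equation}
R^2\ge s+\tfrac12 .
\label{sharp}
\end{equation}
Equality requires $T$ to take its values in the lowest spin of a multiple of
the representation $(s-1/2,0)$. The spin $s$ occurs only once in the product
of the spins $1/2$ and $s-1/2$, and the $\alpha_i$ preserve chirality. The
kernel then depends only on the weights $t$ and $1-t$ of the two chiralities
in $T$. Since $\bm\Gamma(0,0)=(2t-1)\mathbf S/s$ must vanish, $t=1/2$. At most
one causal current of Dirac type can thus saturate (\ref{sharp}).

Such a current exists. Take $l=s-1/2$ and $\pi=(l,0)$, and let
$\iota:V\to\mathbb C^2\otimes\mathbb C^{2l+1}$ be the Clebsch-Gordan isometry.
Let $u(\mathbf p)=\mathcal D(L(\mathbf p))u(0)$ be the $4\times2$ matrix of
positive energy spinors, with $u^\dagger u=E$. The choice
$T=(u(0)\otimes1)\iota$ gives
\begin{equation}
\Gamma^\mu(\mathbf p',\mathbf p)=\iota^\dagger
\left[\bar u(\mathbf p')\gamma^\mu u(\mathbf p)\otimes
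\varphi(\mathbf p',\mathbf p)\right]\iota ,
\label{minimal}
\end{equation}
where $\varphi$ is the block of $\pi(L(\mathbf p')^{-1}L(\mathbf p))$ on the
lowest spin. Conservation follows from that of the Dirac current. As
$\lambda=0$, there is a unitary operator which reverses $\mathbf K$ and
commutes with $\mathbf M$. It acts as a phase on the lowest spin, so $\varphi$
is even and (b) holds. Finally $u(0)^\dagger\bm\alpha u(0)=0$ and
$\iota^\dagger\bm\sigma\iota=\mathbf S/s$, so that (\ref{Rg}) gives
\begin{equation}
R^2=s+\tfrac12,\qquad g=1/s .
\end{equation}
Thus \emph{for every $s\ge1$, (\ref{minimal}) is a causal current, and it is
the unique smallest one of Dirac type}. Its gyromagnetic ratio is the one that
Belinfante proposed on the basis of minimally coupled wave equations
\cite{BELINFANTE}. By (\ref{bound}), no causal current of any type can lower
$R^2$ by more than $1/2s$.

The function $\varphi$ is explicit. We may realize $\pi$ on homogeneous
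functions of $\xi\in\mathbb C^2$, with the $L^2$ norm of the unit sphere. The
lowest spin is then spanned by $\xi_1^{l+\nu}\xi_2^{l-\nu}/|\xi|^{2l+2}$. For
a boost of rapidity $\chi$ along the third axis, $\varphi$ is diagonal with
entries
\begin{equation}
\varphi_\nu=(2l+1)\binom{2l}{l+\nu}\int_0^1
\frac{e^{\nu\chi}\,y^{l+\nu}(1-y)^{l-\nu}\,dy}
{[ye^\chi+(1-y)e^{-\chi}]^{l+1}} .
\label{phi}
\end{equation}

\subsection{Arbitrary gyromagnetic ratio}

It remains to see which of the operators (\ref{rg}) actually occur. Let $s>0$
and $h=s+1/2$. Take $\pi=(l_0,\lambda)$ with $\lambda$ real, where $l_0=0$ for
half-integer $s$ and $l_0=1/2$ for integer $s$. We keep a single chirality, on
which $\bm\alpha=\bm\Sigma=\bm\sigma$. The total spin
$\mathbf J=\bm\sigma/2+\mathbf M$ takes the value $s$ twice, so the choice of
$T$ is that of a unit vector in a two dimensional multiplicity space.

On this space act the rotation invariant Hermitian operators
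\[
Z=\bm\sigma\cdot\mathbf M+1,\quad U=\bm\sigma\cdot\mathbf K,\quad
Y=\tfrac i2[Z,U].
\]
The commutation relations give
$\mathbf M\wedge\mathbf K+\mathbf K\wedge\mathbf M=2i\mathbf K$ and
$\mathbf K\wedge\mathbf K=-i\mathbf M$. With the Pauli algebra and
(\ref{casimir}) we deduce
\begin{gather*}
Z^2=\mathbf J^2+\tfrac14=h^2,\qquad \{Z,U\}=2l_0\lambda,\\
U^2=\mathbf K^2+Z-1=h^2+\lambda^2-l_0^2,\\
\mathbf J\cdot\bm\sigma=Z+\tfrac12,\qquad
\mathbf J\cdot(\bm\sigma\wedge\mathbf K)=Y .
\end{gather*}
It follows that $Y$ anticommutes with $Z$ and that
\[
Y^2=h^2U^2-l_0^2\lambda^2=(h^2-l_0^2)(h^2+\lambda^2)\equiv y_0^2 .
\]
So $Z/h$ and $Y/y_0$ are two Pauli matrices. We can choose $T$ such that
$\langle Z\rangle=0$ while $\langle Y\rangle$ takes any value in
$[-y_0,y_0]$. Multiplying the second relation (\ref{Rg}) by $\mathbf S$, we
get
\begin{equation}
g\,s(s+1)=\tfrac12+\langle Y\rangle,\quad R^2=h^2+\lambda^2-l_0^2+1 .
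\label{family}
\end{equation}
Every real $g$ is reached for $\lambda$ large enough.

This kernel satisfies (a) and (d), and we enforce (b) and (c) by averaging.
Let $C=e^{-i\pi S_2}$ and let a bar denote the complex conjugate matrix. Since
$C\bar DC^{-1}=D$, the kernel $\tilde\Gamma^\mu=C\bar\Gamma^\mu C^{-1}$ also
satisfies (a) and (d). We claim that $\Gamma+\tilde\Gamma$ is conserved. By
covariance it is enough to take $\mathbf p'=-\mathbf p$ along the third axis,
where (c) requires the third component to vanish. The matrix
$B=\Gamma^3(-\mathbf p,\mathbf p)$ commutes with $S_3$, so it is diagonal.
Hermiticity and a half turn around the second axis give
\[
\bar B=B^\dagger=\Gamma^3(\mathbf p,-\mathbf p)=-CBC^{-1}.
\]
As $C^2=\pm1$, we have $C\bar BC^{-1}=-B$, which proves the claim.

Averaging $(\Gamma+\tilde\Gamma)/2$ with its mirror image now gives a causal
current. Neither averaging changes $\sum_jG_{jj}$ or
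$\varepsilon_{ijk}\partial_j\Gamma^i(0,0)=igS_k$, because
$C\bar{\mathbf S}C^{-1}=-\mathbf S$. Therefore \emph{the position operators of
causal currents are exactly the operators (\ref{rg}), with $g$ any real
number}.

For $g=2$ we need $\langle Y\rangle=2h^2-1$. This is at least $h^2$, so we can
choose a real $\lambda$ with $y_0=2h^2-1$. Then
\[
R^2=\frac{(2h^2-1)^2}{h^2-l_0^2}+1-l_0^2 ,
\]
which equals $4h^2-3+1/h^2$ for $l_0=0$ and $4h^2-9/4+1/(4h^2-1)$ for
$l_0=1/2$. Both values are below $4h^2$. Together with (\ref{bound}), this
shows that the infimum $R_*$ of the radii of causal currents with first moment
(\ref{rBM}) satisfies
\begin{equation}
\frac{2s-1}{\sqrt5}\ \le\ R_*\ <\ 2s+1 .
\label{moller}
\end{equation}
The operator of \cite{BM} is thus an exact mean position for every spin, at
the price of a size of order $s\hbar/mc$. This is the scale of M{\o}ller's
classical bound on a spinning body \cite{MOLLER}, whereas the size of
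(\ref{minimal}) grows only as $\sqrt s\,\hbar/mc$.

\section{Nonlocalizability}

The radius $R$ concerns slow particles. It does not by itself exclude narrow
packets built from large momenta, such as those of \cite{BRACKEN}. To control
all states we use (\ref{gamma}), which gives
\[
\gamma(\mathbf p)\ge\mu\equiv N_{11}+N_{22},\qquad N=N(1).
\]
With $S_\pm=S_1\pm iS_2$, formulas (\ref{G}) and (\ref{N}) yield
\begin{gather*}
\mu=2b_0+\left(b_2-\tfrac14g^2\right)\left[s(s+1)-S_3^2\right],\\
N_{12}-N_{21}=-\tfrac i4(g-2)^2S_3,\\
N_{11}-N_{22}\pm i(N_{12}+N_{21})=\left(b_2+\tfrac14g^2\right)S_\pm^2,\\
N_{31}\pm iN_{32}=\tfrac12b_2\{S_3,S_\pm\}\pm\tfrac14(g-2)S_\pm .
\end{gather*}
Let $\mu_0\ge0$ be the lowest eigenvalue of $\mu$. Suppose that $\mu_0=0$, so
that $\mu|\nu\rangle=0$ for some eigenvector $|\nu\rangle$ of $S_3$. Since
$N\ge0$, we then have $N_{ij}|\nu\rangle=0$ for $j=1,2$ and all $i$. This
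implies
\begin{gather}
(g-2)\,\nu=0,\qquad(4b_2+g^2)\,S_\pm^2|\nu\rangle=0,\label{null1}\\
\left[2b_2(2\nu\pm1)\pm(g-2)\right]S_\pm|\nu\rangle=0 .\label{null2}
\end{gather}
As $\mu$ is even in $S_3$ we may assume $\nu\ge0$. There are five cases.

(i) $s\ge1$ and $\nu>0$. Then $g=2$, and $b_2=-1$ because
$S_-^2|\nu\rangle\ne0$. The two equations (\ref{null2}) require $\nu=s$ and
$\nu=1/2$, a contradiction.

(ii) $s\ge2$ and $\nu=0$. Equation (\ref{null1}) gives $b_2=-g^2/4$ and
(\ref{null2}) gives $b_2=1-g/2$. Hence $g^2-2g+4=0$, which has no real root.

(iii) $s=1$ and $\nu=0$. Again $b_2=1-g/2$, and $\mu|0\rangle=0$ gives
$b_0=g^2/4+g/2-1$. Restrict $N$ to the two unit vectors
$(\mathbf e_1\pm i\mathbf e_2)\otimes|{\mp1}\rangle/\sqrt2$. Its diagonal
entries both equal $3g/4-1$ and its off-diagonal entry is $g^2/4-g/2+1$.
Positivity requires $g^2-5g+8\le0$, which is impossible.

(iv) $s=0$. Then $N_{33}=b_0-1/4\ge0$, so $\mu=2b_0\ge1/2$, a contradiction.

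(v) $s=1/2$. Then $g=2$ and $b_0=1/4$, that is, $R=0$.

Therefore $\mu_0>0$ unless $s=1/2$, $g=2$ and $R=0$. By (\ref{second}) and
translation covariance, the variance of the position is at least $\mu_0$ in
every state.

A variance can be dominated by tails of small probability \cite{TUMULKA}, so
we also bound the probability itself. Put $\Psi=\Phi\psi/\sqrt E$. The vector
$\Psi(\mathbf p+\mathbf q)$ lies in the range of $\Phi(\mathbf p+\mathbf q)$,
and projecting $\Psi(\mathbf p)$ on this range gives
\begin{align}
2-2\,\mathrm{Re}\,\hat\rho(\mathbf q)
&=\int\|\Psi(\mathbf p+\mathbf q)-\Psi(\mathbf p)\|^2d^3p\nonumber\\
&\ge\int\psi^\dagger(1-\kappa^\dagger\kappa)\psi\,d^3p,
\label{dist}
\end{align}
where $\kappa=\kappa(\mathbf p+\mathbf q,\mathbf p)$. Write
$\mathbf p+\mathbf q=\Lambda\mathbf k$ as in (\ref{boost}). Then
\begin{align*}
1-\kappa^\dagger\kappa
&=1-\frac{\Gamma_v(\mathbf k,0)^\dagger\Gamma_v(\mathbf k,0)}{E_k+vk_3}\\
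&=k_ik_jN_{ij}(v)+o(k^2).
\end{align*}
The remainder is uniform for $0\le v\le1$, since the second derivatives in
$\mathbf k$ are jointly continuous in $(v,\mathbf k)$. Moreover
$\mathbf k_\perp=\mathbf q_\perp$ and
\[
k_3=E(p+q_3)-pE_{p+q}=q_3/E+O(q^2),
\]
uniformly in $\mathbf p$, because the Hessian of $E$ is bounded by $1/E$.

The average of $1-\kappa^\dagger\kappa$ over the sphere
$|\mathbf q|=\epsilon$ is thus $\epsilon^2\gamma(\mathbf p)/3+o(\epsilon^2)$,
uniformly in $\mathbf p$. Inequality (\ref{dist}) becomes
\[
2\int\Big(1-\frac{\sin\epsilon x}{\epsilon x}\Big)\rho\,d^3x\ \ge\
\frac{\epsilon^2\mu_0}{3}-o(\epsilon^2),
\]
with a remainder independent of the state. If $\eta$ is the probability of
finding the particle at $x>a$, the left side is at most
$\epsilon^2a^2/3+4\eta$. For $a^2<\mu_0$ and a fixed small $\epsilon$, this
bounds $\eta$ away from zero.

We have proved the following statement. \emph{Unless $s=1/2$, $g=2$ and $R=0$,
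every causal current has a length $\sqrt{\mu_0}>0$ such that no state has a
smaller standard deviation. The probability of any ball of smaller radius is
bounded by a constant less than one, the same for all states.} The exception
does occur, as the Dirac current shows \cite{TUMULKA}. The nonlocalizability
asserted in \cite{BM} therefore holds in this strong form for every massive
particle whose spin is not $1/2$.

\section{Applications}

\subsection{Particle in a uniform electric field}

Let the potential $-\mathbf F\cdot\mathbf x$ of a constant force be coupled to
the density $\rho$. The one particle Hamiltonian is then
$H=E-\mathbf F\cdot\mathbf r$, and its Heisenberg equations are exactly
\begin{equation}
\dot{\mathbf p}=\mathbf F,\qquad
\dot{\mathbf r}=\frac{\mathbf p}{E}-\mathbf F\wedge\bm\theta ,
\end{equation}
with $\bm\theta$ given by (\ref{theta}). At low momentum, in ordinary units,
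\begin{equation}
\dot{\mathbf r}\simeq\frac{\mathbf p}{m}
+\frac{g-1}{m^2c^2}\,\mathbf F\wedge\mathbf S .
\end{equation}
The spin Hall velocity of \cite{BM} has $g-1=1$ for all spins. For the
smallest current the coefficient is $1/s-1$. At this order the effect vanishes
for $s=1$ and is reversed for $s>1$.

\subsection{The Bargmann-Wigner density}

The construction of \cite{BM} amounts to taking for $\kappa$ the product of
$2s$ factors $u(\mathbf p')^\dagger u(\mathbf p)/\sqrt{E'E}$, restricted to
symmetric tensors. This density is positive and has first moment (\ref{rBM}).
Each factor contributes $3/4$ to $\sum_jG_{jj}$, and the cross terms vanish
because $u(0)^\dagger\bm\alpha u(0)=0$. If the density belonged to a causal
current, that current would have $g=2$ and $R^2=3s/2-3/4$. For $s\ge1$ the
right side of (\ref{bound}) exceeds this value by at least
\[
\tfrac15(2s-1)^2-\tfrac12s+\tfrac34>0 .
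\]
So for $s\ge1$ this density cannot be completed into a causal current. The
currents of (\ref{family}) keep its mean position and restore causality.

\subsection{The scalar boson}

For $s=0$, formula (\ref{minimal}) applies with $l=1/2$ and $\iota$ the
singlet. The integral (\ref{phi}) gives $\varphi_{\pm1/2}=\cosh^{-2}(\chi/2)$,
so that
\[
\Gamma^\mu=\frac{(p+p')^\mu}{2}\Big(\frac{2}{1+p^\nu p'_\nu}\Big)^{3/2},
\qquad R^2=\frac32 .
\]
This is the kernel shown to be extremal in \cite{CASTRIGIANO}, and
(\ref{minimal}) continues it to higher spin. The previous section adds that,
for every scalar causal current, the localization operator of a ball of radius
less than $\hbar/(\sqrt2\,mc)$ has norm strictly less than one. In the
terminology of \cite{CDM2}, these localizations are not separated. This
answers the question recalled there for the localizations defined by causal
currents with twice differentiable kernels, which include the family of
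\cite{GGP}.

\section{Conclusion}

We have derived the noncommutative position operator of a massive particle
from its probability current. Causal currents exist for every spin, their mean
positions are exactly the operators (\ref{rg}), and for $s>0$ these never have
commuting components. The same positivity gives the size bound (\ref{bound})
and leaves spin $1/2$ with $g=2$ as the only case in which the particle can be
concentrated at a point. For $s\ge1$ the minimal mean square radius is exactly
$(s+1/2)(\hbar/mc)^2$ among currents of Dirac type. Among all causal currents
we have determined it only to within $(\hbar/mc)^2/2s$, and we do not know
whether a current of another type can enter this interval.

\begin{thebibliography}{99}

\bibitem{PRYCE} M. H. L. Pryce, Proc. R. Soc. London A \textbf{195} (1948) 62.

\bibitem{MOLLER} C. M{\o}ller, Commun. Dublin Inst. Adv. Stud. A \textbf{5} (1949) 1.

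\bibitem{FLEMING} G. N. Fleming, Phys. Rev. \textbf{137} (1965) B188.

\bibitem{BM} A. B\'erard, H. Mohrbach, ``Non Abelian Berry Phase in
Noncommutative Quantum Mechanics'', arXiv preprint (April 2004); Phys. Lett. A
\textbf{352} (2006) 190.

\bibitem{BACRY} H. Bacry, ``Localizability and Space in Quantum Physics'',
Lecture Notes in Physics \textbf{308}, Springer (1988).

\bibitem{ELECTRON} K. Y. Bliokh, Europhys. Lett. \textbf{72} (2005) 7;
M.-C. Chang, Q. Niu, J. Phys.: Condens. Matter \textbf{20} (2008) 193202;
M. Stone, V. Dwivedi, T. Zhou, Phys. Rev. D \textbf{91} (2015) 025004.

\bibitem{LIGHT} M. A. Oancea et al., Phys. Rev. D \textbf{102} (2020) 024075;
S. C. Collingbourne, M. A. Oancea, J. Sbierski, arXiv:2603.28697.

\bibitem{TEDESCO} D. G. Tedesco, L. P. Colatto, arXiv:2610.33236.

\bibitem{GGP} B. Gerlach, D. Gromes, J. Petzold, Z. Phys. \textbf{204} (1967) 1.

\bibitem{CASTRIGIANO} D. P. L. Castrigiano, ``Causal localizations of the
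massive scalar boson'', Lett. Math. Phys. \textbf{114} (2024) 2.

\bibitem{CDM1} C. De Rosa, V. Moretti, arXiv:2402.13894; D. P. L. Castrigiano,
C. De Rosa, V. Moretti, arXiv:2501.12699.

\bibitem{CDM2} D. P. L. Castrigiano, C. De Rosa, V. Moretti, arXiv:2607.21266.

\bibitem{LEISEIFER} D. P. L. Castrigiano, A. D. Leiseifer, J. Math. Phys.
\textbf{56} (2015) 072301.

\bibitem{ACHRONAL} D. P. L. Castrigiano, arXiv:2408.08082.

\bibitem{BRACKEN} A. J. Bracken, G. F. Melloy, J. Phys. A \textbf{32} (1999) 6127.

\bibitem{TUMULKA} I. B\"urck, R. Tumulka, arXiv:2603.04569.

\bibitem{LORCE} C. Lorc\'e, Phys. Rev. Lett. \textbf{125} (2020) 232002;
Y. Chen, C. Lorc\'e, arXiv:2302.04672.

\bibitem{HOFFMANN} S. E. Hoffmann, arXiv:1811.03323.

\bibitem{ROY} R. Roy, Phys. Rev. B \textbf{90} (2014) 165139.

\bibitem{NUCLEON} M. Burkardt, Phys. Lett. B \textbf{582} (2004) 151;
F. Hagelstein, V. Pascalutsa, arXiv:1812.02028.

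\bibitem{WW} S. Weinberg, E. Witten, Phys. Lett. B \textbf{96} (1980) 59.

\bibitem{ABERS} E. Abers, I. T. Grodsky, R. E. Norton, Phys. Rev.
\textbf{159} (1967) 1222.

\bibitem{NAIMARK} M. A. Naimark, ``Linear Representations of the Lorentz
Group'', Pergamon (1964); A. O. Barut, R. Raczka, ``Theory of Group
Representations and Applications'', Polish Scientific Publishers (1977).

\bibitem{BELINFANTE} F. J. Belinfante, Phys. Rev. \textbf{92} (1953) 997.

\end{thebibliography}
\end{document}
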